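\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Lattice $d$-polytopes with $2^d$ vertices\\ and distinct pair-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every sufficiently large $d$ there is a lattice $d$-polytope with $2^d$ vertices whose lattice points have distinct pair-sums (a \emph{dps} polytope). No dps $d$-polytope has more than $2^d$ lattice points, so this is optimal. Blanco and Santos asked whether the maximum number of vertices is $3\cdot 2^{d-2}$. The answer is negative for every $d\ge 4$.

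The construction partitions the vertices of an empty polytope into tetrahedra that can all be enlarged at the same time. We first arrange that each of them can be enlarged by itself, and then remove the conflicts among them using a hat guessing strategy.

Dps polytopes with $2^d$ vertices can have width linear in $d$, and every empty dps polytope is a face of one. We also reduce from doubly exponential to polynomial the bound of Choi, Lam and Reznick for the coordinates needed in a dps polytope with $2^d$ lattice points.

\medskip
\noindent\textbf{Keywords:} lattice polytopes, empty polytopes, Sidon sets, lattice width.

\noindent\textbf{MSC:} 52B20, 11B13.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we construct, for every sufficiently large $d$, a lattice $d$-polytope that has $2^d$ vertices, no other lattice points, and no four vertices forming a parallelogram. The proofs of this fact and of its consequences can be checked by hand.

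The \emph{size} of a lattice polytope $P\subseteq\R^d$ is its number of lattice points, and $P$ is \emph{empty} if all of them are vertices. Its \emph{width} is the least length of $f(P)$ for a non-zero integer linear functional $f$. Following Choi, Lam and Reznick~\cite{CLR}, $P$ is a \emph{distinct pair-sums} polytope, or \emph{dps}, if $a+b=c+e$ implies $\{a,b\}=\{c,e\}$ for lattice points of $P$. These polytopes were introduced in the study of sums of squares. They reappear in connection with toric codes, as the polytopes of Minkowski length one~\cite{Beckwith}.

An empty polytope cannot contain two lattice points congruent modulo $2$, and neither can a dps polytope. Both have size at most $2^d$, and both bounds are attained~\cite{Doignon,CLR}. We are interested in whether a single polytope can attain the two.

In dimensions two and three it cannot. An empty quadrilateral is a parallelogram. Howe's Theorem~\cite{Scarf} says that every empty $3$-polytope is contained in one with eight vertices, and that those eight form two parallelograms in consecutive lattice planes. Blanco and Santos~\cite{BS} obtained the dps $3$-polytopes from their enumeration of lattice $3$-polytopes, and found that they have at most six vertices. They constructed dps $d$-polytopes with $3\cdot2^{d-2}$ vertices for all $d\ge2$, and asked whether this is the maximum. We know of no earlier improvement of their bound. Our main result is:

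\begin{theorem}[see Section~\ref{sec:one}]
\label{thm:main}
There is a $d_0$ such that for every $d\ge d_0$ the maximum number of vertices of a dps $d$-polytope is exactly $2^d$.
\end{theorem}

The $d_0$ that we get is a tower of exponentials, and we do not determine the maximum for $4\le d<d_0$. But we show that it is at least $13\cdot 2^{d-4}$ for all $d\ge4$ (Theorem~\ref{thm:13}), and at least $2^{d}-60^{n}$ for $d=6n+1$ (Corollary~\ref{coro:explicit}).

\medskip

The constructions in~\cite{CLR,BS} place two polytopes in consecutive lattice hyperplanes. We recall this operation in Section~\ref{sec:prelim}. It never increases the proportion of vertices. In fact, an example for Theorem~\ref{thm:main} of the least dimension $d\ge 2$ must have width larger than one, since otherwise two of its facets would be smaller examples.

Our approach is different. In Section~\ref{sec:cycles} we start with an empty $k$-polytope with $2^k$ vertices, which may have many parallelograms, and group its vertices into \emph{cycles} $(u_1,u_2,u_3,u_4)$. We enlarge each cycle to the tetrahedron with vertices $2u_i-u_{i-1}$. A family of cycles is \emph{admissible} if the enlarged tetrahedra, and the vertices not used, are faces of the resulting polytope. An admissible family that uses all the vertices lifts to a dps $(k+1)$-polytope with $2^{k+1}$ vertices (Theorem~\ref{thm:lift}).

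Section~\ref{sec:construction} constructs such a family, in three steps:
\begin{enumerate}
\item We find a partition into cycles, each of which is admissible by itself.
\item In a Cartesian power we find a partition that is the union of \emph{two} admissible families.
\item In a further power we combine the two families into one.
\end{enumerate}

Section~\ref{sec:consequences} deals with the questions on dps polytopes raised in~\cite{CLR} and by Reznick in~\cite{favorite}, which~\cite{BS} answers in dimension three. They ask how many dps polytopes of size $2^d$ there are, how small their coordinates and volume can be, and whether every dps polytope extends to one.

\begin{theorem}[see Theorems~\ref{thm:width}, \ref{thm:face}, \ref{thm:noext} and~\ref{thm:poly}]
\label{thm:more}
\leavevmode
\begin{enumerate}
\item For every large $d$ there are infinitely many inequivalent dps $d$-polytopes with $2^d$ vertices and width at least $d/5$.
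\item Every dps polytope $P$ is, for all large $d$, a face of a dps $d$-polytope of size $2^d$ in which every lattice point outside $P$ is a vertex.
\item For every $d\ge3$ there is a dps $d$-polytope of size $2^d-1$ contained in no larger dps $d$-polytope.
\item There is a constant $C$ such that $[0,d^C]^d$ contains a dps polytope of size $2^d$ for all $d\ge2$, and one with $2^d$ vertices for all $d\ge d_0$.
\end{enumerate}
\end{theorem}

So neither the parallelograms nor the bounded width in Howe's description survive in high dimension. Empty \emph{simplices} of linear width are known~\cite{Kantor,DKNS}; what is new in part (1) is the number of vertices and the dps property. The linear order is optimal by the flatness bound of Wang and Xue~\cite{WangXue}. In part (4), the bound given in~\cite{CLR} is doubly exponential in $d$.

\begin{remark}
Several ingredients come from elsewhere. The first half of Lemma~\ref{lemma:twist} is a form of the argument in~\cite[Theorem~3]{CLR}. The strategy in Section~\ref{sec:two} is the one of Butler, Hajiaghayi, Kleinberg and Leighton~\cite{hats} for guessing hats on a complete bipartite graph. Iterated congruence arguments like Lemma~\ref{lemma:halving} are used in~\cite{DMN}. Cyclically symmetric simplices similar to our tetrahedra appear in~\cite[Example~2]{CLR} and~\cite{DKNS}. Part (3) of Theorem~\ref{thm:more} starts from the case $d=3$, found by computer in~\cite{BS}. It is the only place where we use that enumeration.
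\end{remark}

\section{Perfect sets and fibrations}
\label{sec:prelim}

A \emph{face} of a finite set $Z\subseteq\R^d$ is its intersection with a face of $\conv(Z)$. We constantly use two facts. A face of a face is a face. If an affine map sends $Z$ into $Z'$, then the preimage in $Z$ of a face of $Z'$ is a face of $Z$.

A finite set $Z\subseteq\Z^d$ is \emph{convex} if $Z=\conv(Z)\cap\Z^d$. A \emph{relation} in $Z$ is an equality $a+b=c+e$ with $\{a,b\}\cap\{c,e\}=\emptyset$, and $Z$ is \emph{Sidon} if it has no relation. Thus dps polytopes are the convex hulls of convex Sidon sets.

\begin{definition}
A set $B\subseteq\Z^d$ is \emph{perfect} if it is the vertex set of an empty polytope and $|B|=2^d$.
\end{definition}

A perfect set meets each class modulo $2$ exactly once; in particular, it is $d$-dimensional. Theorem~\ref{thm:main} says that perfect Sidon sets exist in all large dimensions.

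\subsection{Basic operations}

\begin{lemma}
\label{lemma:halving}
Let $B\subseteq\Z^k$ be perfect and $z_0\in\Z^k$. Define $z_{t+1}:=(z_t+b_t)/2$, where $b_t$ is the point of $B$ congruent to $z_t$ modulo $2$. Then $z_t\in B$ for some $t$.
\end{lemma}

\begin{proof}
Each step at least halves the distance to $\conv(B)$, and the lattice points outside $\conv(B)$ are at distance bounded away from zero from it.
\end{proof}

Given a perfect set $B\subseteq\Z^k$ and convex sets $F_b\subseteq\Z^m$, we call
\[
\bigcup_{b\in B}\{b\}\times F_b\subseteq\Z^{k+m}
\]
a \emph{fibration} over $B$. Its fibers are faces, and it is convex. If all the fibers are perfect then so is the fibration.

To \emph{twist} a set that affinely spans a lattice subspace $E$ is to apply to it a lattice-preserving affine map of $E$ with determinant one. These maps are Zariski dense in the connected group of real affine maps of determinant one, because that group is generated by one-parameter groups of elementary shears and translations. We call a condition on a tuple of twists \emph{generic} if it holds outside a proper algebraic subset of the product of these groups. Any finite number of generic conditions can be met simultaneously.

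\begin{lemma}
\label{lemma:twist}
\leavevmode
\begin{enumerate}
\item Let $Z_0,\dots,Z_s\subseteq\Z^d$ be Sidon. Suppose that the affine spans of $Z_1,\dots,Z_s$ have dimension at least two and are disjoint from each other and from $Z_0$. After generic twists of $Z_1,\dots,Z_s$, the union of all the $Z_i$ is Sidon.
\item Let $F,F'\subseteq\Z^m$ be $m$-dimensional finite sets, with $m\ge2$, and let $W>0$. After generic twists, no non-zero integer functional has width at most $W$ on both.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A possible relation has one, two or three terms in some $Z_i$ with $i\ge1$. If their signs do not add up to zero, translating $Z_i$ changes their signed sum. Otherwise that sum is a difference of two distinct points, and the linear part of the twist changes it. So each of the finitely many possible relations fails generically.

(2) Only finitely many non-zero integer functionals have width at most $W$ on $F$, and the same holds for $F'$. Generically, no twisted functional of the first kind equals one of the second kind.
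\end{proof}

In particular, from a dps $d$-polytope with $v$ vertices and $d\ge2$ we get a dps $(d+1)$-polytope with $2v$ vertices, as a twisted fibration over $\{0,1\}$. We call this \emph{doubling}.

\begin{definition}
A finite set $B\subseteq\Z^m$ \emph{tolerates} a polytope $K\subseteq\R^m$ if $K$ has no lattice points, the only lattice points of $\conv(B\cup K)$ are those of $B$, and all of them are vertices of it.
\end{definition}

\begin{remark}
\label{rem:midpoint}
Suppose that a face of a polytope is the convex hull of
\[
\{a\}\times K,\qquad \{a'\}\times K',\qquad \{(a+a')/2\}\times B,
\]
where $a\ne a'$ and $B$ tolerates $(K+K')/2$. The fiber of that face over $(a+a')/2$ is the convex hull of $B$ and $(K+K')/2$. Hence its lattice points are those of $B$. None of them is a convex combination of the other points listed, so they are vertices of the polytope.
\end{remark}

\subsection{A counterexample in dimension four}

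\begin{theorem}
\label{thm:13}
For every $d\ge4$ there is a dps $d$-polytope with $13\cdot2^{d-4}$ vertices.
\end{theorem}

\begin{proof}
By doubling, it is enough to treat $d=4$. Take the columns of the following matrix, with rows called $x,y,z,w$:
\[
\left(\begin{array}{rr|r|r|rrr|rrr|rrr}
0&0&2&0&1&1&1&0&0&0&1&1&1\\
0&0&0&2&0&0&0&1&1&1&1&1&1\\
0&1&0&1&0&1&1&0&-3&-5&8&10&11\\
0&0&1&1&0&2&3&1&2&3&-6&-9&-10
\end{array}\right).
\]
The coordinates $(x,y)$ project them to the six lattice points of the triangle with vertices $(0,0)$, $(2,0)$, $(0,2)$. Over the midpoint of each edge there is a triple of points. These triples tolerate, respectively,
\[
\conv\{(0,\tfrac12),(\tfrac12,\tfrac12)\},\qquad
\conv\{(\tfrac12,\tfrac12),(1,\tfrac12)\},\qquad
\{(\tfrac12,1)\}.
\]
Indeed, the three fibers lie in the strips $0\le z\le1$, $1\le z+2w\le2$ and $1\le z+w\le2$. Each meets one side of its strip in a primitive segment, and the other in a lattice point or half of a primitive segment. By Remark~\ref{rem:midpoint}, the $13$ columns are the vertices of an empty polytope.

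No fiber contains a relation, so a relation would be of one of three types.
\begin{itemize}
\item A difference within one fiber equals a difference within another. Up to sign these differences are $(1,0)$; $(0,1)$, $(1,2)$, $(1,3)$; $(3,-1)$, $(5,-2)$, $(2,-1)$; and $(2,-3)$, $(3,-4)$, $(1,-1)$. They are distinct.
\item Two points over the ends of an edge have the same sum as two over its midpoint. The sums of the first kind are $\{(0,1),(1,1)\}$, $\{(1,1),(2,1)\}$ and $\{(1,2)\}$, and none is a sum from the corresponding triple.
\item The relation has one point over a vertex and one over each midpoint. Solving for the point over $(1,1)$ gives it $z\le7$, which is false.\qedhere
\end{itemize}
\end{proof}

\section{From cycles to dps polytopes}
\label{sec:cycles}

Throughout this section $B\subseteq\Z^k$ is a perfect set.

\begin{definition}
A \emph{cycle} in $B$ is a sequence $T=(u_1,u_2,u_3,u_4)$ of affinely independent points of $B$, with indices taken modulo $4$. Its \emph{outer points} are
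\[
g_i:=2u_i-u_{i-1}.
\]
We denote by $T^+$ the set of the eight points $u_i$ and $g_i$.

For a family $\T$ of disjoint cycles, let $B^{\T}:=B\cup\bigcup_{T\in\T}T^+$. The \emph{cells} of $B^\T$ are the sets $T^+$ and the single points of $B$ not covered by $\T$. We say that $\T$ is \emph{admissible} if every cell is a face of $B^\T$.
\end{definition}

The cells partition $B^\T$, since $g_i\equiv u_{i-1}$ modulo $2$ and $g_i\ne u_{i-1}$. The polytope $\conv(T^+)$ is a tetrahedron with vertices $g_1,\dots,g_4$, because
\begin{equation}
\label{eq:bary}
u_i=\frac{8g_i+4g_{i-1}+2g_{i-2}+g_{i-3}}{15}.
\end{equation}

\begin{lemma}
\label{lemma:convex}
If $\T$ is admissible then $B^\T$ is convex.
\end{lemma}

\begin{proof}
Let $Q:=\conv(B^\T)$ and let $z_0\in Q\cap\Z^k$ be a point not in $B$. The sequence of Lemma~\ref{lemma:halving} stays in $Q$. Let $z_{t+1}$ be its first term in $B$. It is the midpoint of the distinct points $z_t$ and $b_t$, so it is not a vertex of $Q$. Hence $z_{t+1}=u_i$ for some cycle $T\in\T$, and $z_t$ and $b_t$ lie in the face $\conv(T^+)$. In particular $b_t=u_j$ with $j\ne i$, and $z_t=2u_i-u_j$.

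By~\eqref{eq:bary}, the barycentric coordinate of $2u_i-u_j$ at $g_j$ is negative unless $j=i-1$. So $z_t=g_i$. This is a vertex of $Q$, which forces $t=0$.
\end{proof}

\begin{theorem}
\label{thm:lift}
If an admissible family in $B$ leaves $h$ points uncovered, then there is an empty dps polytope in $\R^{k+1}$ with $2^{k+1}-h$ vertices.
\end{theorem}

\begin{proof}
We lift each of the $2^{k+1}-h$ points of $B^\T$ to an integer height. Give height $0$ to the points of $B$, and heights $1,1,1,-1$ to the four outer points of each cycle. By Lemma~\ref{lemma:convex}, every lattice point of the lifted polytope lies over $B^\T$. Over an uncovered point or an outer point there is only its lift, which is a vertex.

Now consider a convex combination of lifted points that projects to a point $u_i$ of a cycle $T$. It only involves $T^+$, say with weights $\lambda_j$ at $g_j$ and $\mu_j$ at $u_j$. Since the $u_j$ are affinely independent,
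\[
2\lambda_j-\lambda_{j+1}+\mu_j=0\qquad\text{for } j\ne i.
\]
So $\lambda_j\le\lambda_{j+1}/2$ for $j\ne i$, which gives $\sum_{j\ne i}\lambda_j\le\frac78\lambda_i$. If $\lambda_i=0$, the combination is the trivial one. If $\lambda_i>0$, its height is not zero. Its height lies in $[-1,1]$ and is not $\pm1$ either: that would require all $\mu_j=0$, and then by~\eqref{eq:bary} outer points of both heights have positive weight. Hence $(u_i,0)$ is a vertex and is the only lattice point over $u_i$. The lifted polytope is empty and has all the lifted points as vertices.

The lift of a cell $T^+$ is Sidon. A relation in it would involve four distinct points, and would project to an affine dependence
\[
\sum_j c_j\,(g_j-2u_j+u_{j-1})=0
\]
with four coefficients equal to $\pm1$ and the rest zero. The coefficients are $c_j$ at $g_j$ and $c_{j+1}-2c_j$ at $u_j$. Thus $c_j\ne0$ implies $c_{j+1}=c_j$, and all eight coefficients are non-zero, a contradiction.

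Finally, for each cell $C$ add an integer affine function $\ell_C$ to the heights on $C$. This changes the face over $C$ by a unimodular map, so all of the above remains true. A possible relation that is not inside a cell has one or two of its four points in some cell $C$. These have distinct projections, so the relation imposes a non-trivial affine equation on the coefficients of the functions $\ell_C$. Choose the coefficients outside these finitely many hyperplanes.
\end{proof}

\section{The construction of an admissible partition}
\label{sec:construction}

We now look for an admissible family with $h=0$. The construction starts from two lemmas whose proofs are postponed to Section~\ref{sec:technical}. We write $\square:=\{0,1\}^2$ and $E:=\{e_1,e_2,e_3,e_4\}\subseteq\{0,1\}^4$.

\subsection{One cycle at a time}

\begin{lemma}
\label{lemma:gadget}
For each $a\in\square$ there are perfect sets $\Phi_a(y)\subseteq\Z^2$, for $y\in\{0,1\}^4$, with the following properties: $\Phi_a(y)=\square$ for $y\in E$, and the cycle $E\times\{a\}$ is by itself an admissible family in the fibration $\bigcup_y\{y\}\times\Phi_a(y)$.
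\end{lemma}

This already gives almost $2^d$ vertices.

\begin{corollary}
\label{coro:explicit}
For every $n\ge1$ there is a dps $(6n+1)$-polytope with $2^{6n+1}-60^n$ vertices.
\end{corollary}

\begin{proof}
Let $\T_1$ and $\T_2$ be admissible in $B_1$ and $B_2$. In $B_1\times B_2$ take the cycles $T\times\{b_2\}$ for $T\in\T_1$ and $b_2\in B_2$, and the cycles $\{b_1\}\times T$ for $b_1$ uncovered and $T\in\T_2$. Projecting to the first factor and then to the second shows that this family is admissible. The numbers of uncovered points multiply. Apply this to $n$ copies of Lemma~\ref{lemma:gadget}, where $60$ of the $64$ points are uncovered, and use Theorem~\ref{thm:lift}.
\end{proof}

The next lemma lets us reproduce the configuration of Lemma~\ref{lemma:gadget} around every point.

\begin{lemma}
\label{lemma:design}
Let $\Lambda$ be a non-empty finite set. There are an $N$ and a labeling $\chi:\{0,1\}^N\to\Lambda$ with the following property. For every map $\varphi:\{0,1\}^4\setminus E\to\Lambda$ there is a family of affine isomorphisms $\iota$ from $\{0,1\}^4$ onto $4$-faces of $\{0,1\}^N$ such that:
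\begin{itemize}
\item the sets $\iota(E)$ partition $\{0,1\}^N$, and $\chi$ is constant on each of them;
\item $\chi(\iota(y))=\varphi(y)$ for all $\iota$ and all $y\notin E$.
\end{itemize}
\end{lemma}

\begin{proposition}
\label{prop:many}
There is a perfect set with a partition $\T$ into cycles such that $\{T\}$ is admissible for every $T\in\T$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the collection of all the sets $\Phi_a(y)$, and apply Lemma~\ref{lemma:design} to $\Lambda=\{1,2\}\times\mathcal F$. Let $B\subseteq\Z^N\times\Z^2\times\Z^2$ be the fibration over $\{0,1\}^N$ with fiber $\square\times F$ over the points labeled $(1,F)$, and fiber $F\times\square$ over those labeled $(2,F)$.

For each $a\in\square$, take the family of the lemma for $\varphi(y)=(2,\Phi_a(y))$. Whenever $\iota(E)$ has a label of the form $(1,F)$, put in $\T$ the cycles
\[
T=\iota(E)\times\{a\}\times\{b\},\qquad b\in F.
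\]
These cycles partition the part of $B$ over the labels $(1,F)$. We partition the rest in the same way, with the two factors $\Z^2$ exchanged.

Let us see that such a $T$ is admissible. Project $B^{\{T\}}$ to the $N-4$ coordinates of the cube that are constant on the image of $\iota$. All the fibers are faces, and all except one are subsets of $B$, so their points are vertices.

In the remaining fiber, forget the last two coordinates. The image is the configuration of Lemma~\ref{lemma:gadget}, with its outer points. The preimage of each of its cells is a face. For a one-point cell this face is a subset of $B$. For the cycle it is $T^+\cup(\iota(E)\times\{a\}\times F)$. Projecting that set to $F$ divides it into four faces, which are $T^+$ and three subsets of $B$.
\end{proof}

\subsection{From many families to two}
\label{sec:two}

Let $\T$ be a partition of a perfect set $B$ into cycles. The perfect set $B^n$ is partitioned into \emph{boxes} $T_1\times\dots\times T_n$ with $T_j\in\T$. To \emph{split} a box in direction $i$ is to partition it into the $4^{n-1}$ translates of the cycle $T_i$ obtained by fixing the other components.

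\begin{remark}
\label{rem:box}
Let $\cS$ be a family of cycles obtained by splitting some boxes, each in one direction. Let $C$ be a cell of $(B^n)^\cS$, coming from the box $T_1\times\dots\times T_n$. To prove that $C$ is a face it is enough to find a face that contains $C$ and is contained in $T_1^+\times\dots\times T_n^+$.

Indeed, $(B^n)^\cS$ meets this last set either in the box itself or in $T_1\times\dots\times T_i^+\times\dots\times T_n$, and $C$ is a face of that product.
\end{remark}

\begin{proposition}
\label{prop:two}
There is a perfect set with a partition into cycles that is the union of two admissible families.
\end{proposition}

\begin{proof}
Take $B$ and $\T$ from Proposition~\ref{prop:many}, and let $r:=|\T|$. Let $I:=\{1,\dots,r-1\}$ and let $J$ be the set of all maps $\T^I\to\T$. The boxes of $B^I\times B^J$ correspond to pairs $(X,Y)\in\T^I\times\T^J$. Think of each index as a player whose hat is a cycle. Each player tries to guess their own hat from the hats of the other group, as in~\cite{hats}.

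Player $\gamma\in J$ guesses $\gamma(X)$. For a given $Y$, let $M(Y)$ be the set of those $X$ for which all these guesses are wrong. Then $|M(Y)|\le r-1$, because otherwise some $\gamma$ would map $M(Y)$ onto $\T$ and would be right for one of its elements. Fix a list $X^1,\dots,X^{r-1}$ that includes $M(Y)$ and depends only on $Y$. Player $i\in I$ guesses the $i$-th component of $X^i$. In this way, for every box some player is right.

Split each box in the direction of one player who is right. Let $\cS_J$ and $\cS_I$ be the families of cycles with direction in $J$ and in $I$. We show that $\cS_J$ is admissible. The proof for $\cS_I$ is the same.

Let $C$ be a cell for $\cS_J$, coming from the box $(X,Y)$, and let $p$ be a point of $C$ in that box. All points of the configuration have their $I$-part in $B^I$, so those whose $I$-part equals that of $p$ form a face. In this face, each component $\gamma\in J$ lies in $B^{\{\gamma(X)\}}$. Let $C_\gamma$ be the cell of $B^{\{\gamma(X)\}}$ containing $p_\gamma$. Since $\{\gamma(X)\}$ is admissible, requiring each component $\gamma$ to lie in $C_\gamma$ defines a smaller face. This face is as needed in Remark~\ref{rem:box}.
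\end{proof}

\subsection{From two families to one}
\label{sec:one}

In the last step we let a single player guess against many. The single player will be needed only when all the others have the same color, and the two cases in which this happens are far apart.

\begin{proposition}
\label{prop:one}
There is a perfect set with an admissible partition into cycles.
\end{proposition}

\begin{proof}
Let $\T=\T_0\sqcup\T_1$ be a partition of a perfect set $B$ as in Proposition~\ref{prop:two}. For $T\in\T_c$, we say that $T$ and the points of $T^+$ have \emph{color} $c$. For each color $c$ and each $p\in B$, choose an affine function $f_{c,p}$ that vanishes on the cell of $B^{\T_c}$ containing $p$ and is at least $1$ on the rest of $B^{\T_c}$. Choose $L>0$ such that all these functions are at least $-L$ on $B^\T$, and let $n>2L(L+1)$.

Split each box $T_0\times T_1\times\dots\times T_n$ of $B^{n+1}$ as follows:
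\begin{itemize}
\item If some $T_j$ with $j\ge1$ has the same color as $T_0$, split in one such direction $j$.
\item Otherwise, split in direction $0$.
\end{itemize}
Call $\cS$ the resulting partition, and let $Z:=(B^{n+1})^\cS$.

Let $C$ be a cell and let $p=(p_0,\dots,p_n)\in C\cap B^{n+1}$. Let $c$ be the color of $p_0$, and let $c^*$ be a color taken by at most $n/2$ of the points $p_1,\dots,p_n$. Define
\[
f(x):=(L+1)\,f_{c^*,p_0}(x_0)+\sum_{j=1}^n f_{c,p_j}(x_j).
\]
This function vanishes on $C$. Indeed, if $C$ has direction $j\ge1$ then $p_j$ has color $c$. If it has direction $0$ then $p_1,\dots,p_n$ all have color $1-c$, so that $c^*=c$.

Let $x\in Z$. At most one component of $x$ is an outer point. There are three cases.
\begin{enumerate}
\item \emph{$x_0$ is an outer point of color $1-c^*$.} Then the box of $x$ was split in direction $0$, so $x_1,\dots,x_n$ are points of $B$ of color $c^*$. For at least $n/2$ indices $j\ge1$ the colors of $x_j$ and $p_j$ differ. Hence
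\[
f(x)\ge n/2-L(L+1)>0.
\]
\item \emph{$x_0\in B^{\T_{c^*}}$ is not in the cell of $p_0$.} The first summand is at least $L+1$, and at most one of the others is negative. Hence $f(x)\ge1$.
\item \emph{$x_0\in B^{\T_{c^*}}$ is in the cell of $p_0$.} Then $x_0$ has color $c$, so $x_j\in B^{\T_c}$ for all $j\ge1$. Every summand is non-negative, and $f(x)=0$ only if each $x_j$ is in the cell of $p_j$.
\end{enumerate}
So the zero set of $f$ in $Z$ is a face as in Remark~\ref{rem:box}, and $\cS$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:one} and Theorem~\ref{thm:lift} give a perfect Sidon set in some dimension $d_0\ge2$. Doubling gives one in every larger dimension.
\end{proof}

\subsection{Proofs of the technical lemmas}
\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lemma:gadget}]
By the symmetries of $\square$ we may assume $a=(0,0)$. We use coordinates $(y,\alpha,\beta)\in\R^4\times\R^2$ and write $|y|:=\sum y_i$. Consider the unimodular parallelograms
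\[
O:=\{(1,0),(2,0),(0,1),(1,1)\},\quad
U:=\{(0,0),(0,1),(1,1),(1,2)\},
\]
and $U':=U+(0,1)$. Define
\[
\Phi_a(y):=\begin{cases}
O&\text{if } y=0,\\
\square&\text{if } |y|=1,\\
U'&\text{if } y\in\{1110,\,1101,\,1111\},\\
U&\text{otherwise.}
\end{cases}
\]
Let $B$ be the fibration and $T=E\times\{a\}$. The outer points are $g_i=(2e_i-e_{i-1},0,0)$.

The function $|y|-1+2\alpha+2\beta$ vanishes on $T^+$ and is positive on the other points, so $T^+$ is a face. It remains to show that each point of $B\setminus T$ is a vertex. For this it is enough to place it in a face without outer points. We distinguish according to the point of $\{0,1\}^4$ that it lies over.

\begin{itemize}
\item \emph{Over $0$.} Use the face $|y|=0$.

\item \emph{Over $\sum_{j\in S}e_j$ with $|S|\ge3$.} The function $\sum_{j\in S}y_j$ has maximum $|S|$, and is at most $2$ at the outer points.

\item \emph{Over $e_i+e_{i+1}$.} The function $2y_i+3y_{i+1}$ has maximum $5$, and is at most $4$ at the outer points.

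\item \emph{Over $e_1+e_3$.} The face $y_1+y_3=2$ consists of $g_1$, $g_3$ and the fibers $U+(0,y_2)$ over the points $(1,y_2,1,y_4)$. The function $\beta-\alpha-y_2+(y_1-y_3)/4$ takes the values $0$ and $1$ on these fibers, and the value $1/2$ at $g_1$ and $g_3$. Its minimum and maximum define the faces we need.

\item \emph{Over $e_2+e_4$.} Argue in the same way with the face $y_2+y_4=2$ and the function $\beta-\alpha-y_1+(y_4-y_2)/4$.

\item \emph{Over $e_i$.} The point is $(e_i,z)$ with $z\in\square\setminus\{(0,0)\}$. Let
\[
f:=\mu\,(|y|-1)+\nu\,(1-y_i)+\sigma(\alpha,\beta),
\]
with $\mu$, $\nu$ and $\sigma$ taken from this table:
\[
\begin{array}{c|rrl|rrrr}
z&\mu&\nu&\sigma&\sigma(0,0)&\min_O\sigma&\min_U\sigma&\min_{U'}\sigma\\
\hline
(1,0)&-2&4&5(1-\alpha+\beta)&5&-5&5&10\\
(0,1)&3&4&5(1+\alpha-\beta)&5&0&0&-5\\
(1,1)&4&5&3(2-\alpha-\beta)&6&0&-3&-6
\end{array}
\]
On the fibers over $E$, the function $f$ is non-negative and vanishes only at $(e_i,z)$. At the outer points $f\ge\sigma(0,0)-\nu=1$. Over $y=0$ we have $f\ge\nu-\mu+\min_O\sigma=1$. Over the points with $|y|=2,3,4$ it is at least
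\[
\mu+\min_U\sigma,\qquad 2\mu+\min_{U\cup U'}\sigma,\qquad 3\mu+\min_{U'}\sigma,
\]
respectively. These three numbers are $(3,1,4)$ in the first two rows and $(1,2,6)$ in the third.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:design}]
We identify $\{0,1\}$ with $\F_2$, and $\F_2^7$ with the field $\F_{128}$. Consider the quadratic map
\[
q:\F_2^4\to\F_2^7,\qquad q(y):=\Big(1+\sum_i y_i,\ (y_iy_j)_{i<j}\Big).
\]
It vanishes on $E$ and takes distinct non-zero values at the other twelve points.

Let $\Theta:=\F_{128}^m$. For $m$ large there is a labeling $\chi_0:\Theta\to\Lambda$ such that for every $\theta\in\Theta$ and every $\varphi$, some $w\in\Theta$ satisfies
\begin{equation}
\label{eq:pattern}
\chi_0(\theta+q(y)w)=\varphi(y)\qquad\text{for all }y\notin E.
\end{equation}
To see this, label uniformly at random. Each $w\ne0$ works with probability $|\Lambda|^{-12}$, independently for pairwise non-proportional vectors $w$. So a pair $(\theta,\varphi)$ fails with probability at most $(1-|\Lambda|^{-12})^{(128^m-1)/127}$, and there are only $128^m|\Lambda|^{12}$ pairs.

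Now let
\[
V:=\Theta\times(\F_2^4)^\Theta,\qquad
\kappa:V\to\Theta,\quad\kappa(v,x):=v+\sum_{w\in\Theta}q(x_w)\,w.
\]
Fix $\varphi$ and $\theta$, and choose $w$ as in~\eqref{eq:pattern}. The translates of $E$ by the elements of $D:=\{0000,1000,1111,0111\}$ partition $\F_2^4$. For each $x$ with $x_w\in D$ define
\[
\bar\iota:\F_2^4\to V,\qquad \bar\iota(y):=(v(y),x(y)).
\]
Here $x(y)$ is obtained from $x$ by adding $y$ to $x_w$, and $v(y)$ is determined by
\[
\kappa(\bar\iota(y))=\theta+q(y)w.
\]
Up to a constant, $v(y)$ equals $(q(y)-q(x_w+y))\,w$, which is $\F_2$-affine because $q$ is quadratic. So $\bar\iota$ is an injective affine map. The sets $\bar\iota(E)$ partition $\kappa^{-1}(\theta)$, since that set has exactly one point for each element of $(\F_2^4)^\Theta$. Letting $\theta$ vary, they partition $V$.

Finally, let $H:\F_2^N\to V$ be the linear map whose columns are the non-zero vectors of $V$, and let $\chi:=\chi_0\circ\kappa\circ H$. This does not depend on $\varphi$. Each $\bar\iota$ has the form $\bar\iota(y)=\bar\iota(0)+\sum_iy_iHe_{j_i}$ with distinct indices $j_1,\dots,j_4$. For every $o\in H^{-1}(\bar\iota(0))$, put
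\[
\iota(y):=o+\sum_iy_ie_{j_i}\pmod 2.
\]
This is the restriction of a real affine isomorphism onto a $4$-face of the cube, and $H\circ\iota=\bar\iota$. As $o$ varies, the sets $\iota(E)$ partition $H^{-1}(\bar\iota(E))$. The label is $\chi_0(\theta)$ on $\iota(E)$, and is $\varphi(y)$ at every other point $\iota(y)$, by~\eqref{eq:pattern}.
\end{proof}

\section{Results on dps polytopes of size $2^d$}
\label{sec:consequences}

\subsection{Width}

\begin{theorem}
\label{thm:width}
For every large $d$ there are infinitely many inequivalent dps $d$-polytopes with $2^d$ vertices and width at least $d/5$.
\end{theorem}

\begin{proof}
Let $k:=d-d_0$. For $k$ large, a random choice gives points $v_1,\dots,v_k\in\{0,1\}^k$ at mutual Hamming distance at least $0.46k$. Let $L:=\lfloor0.22k\rfloor$. For each $i$, translate by $Le_i$ both ends of the edge of the cube through $v_i$ in direction $e_i$. The resulting set $B$ still has one point in each class modulo $2$. We claim that it is perfect.

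Let $z\in\conv(B)\cap\Z^k$, and let $z'$ be the nearest point of $\{0,1\}^k$. There is an index $i$ such that $z'$ is at Hamming distance at least $0.23k$ from every $v_l$ with $l\ne i$. Consider
\[
f(x):=\sum_{j\ne i}(1-2z'_j)(x_j-z'_j).
\]
At the points moved in a direction other than $e_i$ we have $f\ge0.23k-2-L>0$. At the other points of $B$ we have $f\ge0$, with equality in at most two, which are consecutive lattice points of a line. Since $f(z)\le0$, the point $z$ is one of those, and it is a vertex. This proves the claim.

The width of $B$ is at least $L-1$. Given a non-zero integer functional, let its $i$-th coefficient be the largest in absolute value. Then compare its values at $v_i+Le_i$ and at an unmoved neighbor of $v_i$.

Now take a fibration over $B$ whose fibers are generically twisted perfect Sidon sets in $\Z^{d_0}$. By Lemma~\ref{lemma:twist} it is Sidon and, for any given $W\ge d$, we may assume that every integer functional of width at most $W$ is constant on the fibers. So its width is at least $L-1\ge d/5$. For a fixed polytope, the integer functionals of width at most $W$ span the dual space when $W$ is large. Hence infinitely many classes arise as $W$ grows.
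\end{proof}

\subsection{Extensions}

We regard $\R^k$ as a coordinate subspace of $\R^n$ for $n\ge k$.

\begin{lemma}
\label{lemma:spread}
Let $K\subseteq\R^n$ be a non-empty polytope whose lattice points lie in distinct classes modulo $2$. Let $S\subseteq\{0,1\}^n$ represent the classes that $K$ misses. For each non-empty $I\subseteq S$, let $B_I\subseteq\Z^n$ be perfect. Suppose that $B_{\{q\}}$ tolerates $(K+q)/2$ and that $B_{\{q,q'\}}$ tolerates the point $(q+q')/2$, for all distinct $q,q'\in S$. Let $K'\subseteq\R^n\times\R^S$ be the convex hull of
\[
K\times\{0\},\qquad (q,2e_q)\quad(q\in S),\qquad
B_I\times\Big\{\sum_{q\in I}e_q\Big\}\quad(\emptyset\ne I\subseteq S).
\]
Then $K$ is a face of $K'$, the polytope $K'$ has $2^{n+|S|}$ lattice points, and those outside $K$ are vertices.
\end{lemma}

\begin{proof}
The projection of $K'$ to $\R^S$ is the convex hull of $\{0,1\}^S$ and the points $2e_q$. It has no other lattice points, since $2e_q$ is its only point with $q$-th coordinate $2$. The point $e_q$ is the midpoint of the edge from $0$ to $2e_q$. For $|I|\ge2$, set the coordinates outside $I$ equal to zero and maximize the sum of the rest. This shows that $e_q+e_{q'}$ is the midpoint of the edge from $2e_q$ to $2e_{q'}$, and that $\sum_{q\in I}e_q$ is a vertex for $|I|\ge3$.

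By Remark~\ref{rem:midpoint}, the lattice points of $K'$ outside $K$ are those listed, and they are vertices. The total is $2^n+(2^{|S|}-1)2^n$.
\end{proof}

\begin{lemma}
\label{lemma:tame}
Every polytope $K\subseteq\R^k$ without lattice points is tolerated by a perfect subset of $\Z^n$, for all large $n$.
\end{lemma}

\begin{proof}
If $B$ tolerates $K$ then so does $B\times\{0,1\}$, so one value of $n$ is enough. Call $K$ \emph{tame} if there is one. If $0<f<1$ on $K$ for a primitive integer affine functional $f$, then $K$ is tame: take a unimodular parallelepiped with facets in $f=0$ and $f=1$.

Suppose that $(K+q)/2$ is tame for every $q\in\{0,1\}^k$. Then Lemma~\ref{lemma:spread} applies to $K$ for large $n$, because every other polytope to be tolerated there has a coordinate identically $1/2$ and is tolerated by $\{0,1\}^n$. The lattice points of $K'$ form a perfect set that tolerates $K$, so $K$ is tame.

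Hence, if $K_0:=K$ is not tame, there is an infinite sequence
\[
K_{t+1}=(K_t+q_t)/2,\qquad q_t\in\{0,1\}^k,
\]
of polytopes that are not tame. None of them contains lattice points.

Suppose that $q_t=q$ for all $t\ge t_0$. Take a primitive integer affine functional $f$ that vanishes at $q$ and is positive on $K_{t_0}$. Then $0<f<1$ on $K_t$ for large $t$, a contradiction. So $q_t\ne q_{t+1}$ for arbitrarily large $t$. For large $t$ we have $K_t\subseteq[-\frac12,\frac32]^k$, and a coordinate in which $q_t$ and $q_{t+1}$ differ lies in $[\frac18,\frac78]$ on $K_{t+2}$. This is again a contradiction.
\end{proof}

If a polytope $P$ misses the class of $q$, then $(P+q)/2$ has no lattice points. So the two lemmas show that every empty polytope is a face of an empty $d$-polytope with $2^d$ vertices, for some $d$. Theorem~\ref{thm:main} allows us to do this without creating relations.

\begin{theorem}
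\label{thm:face}
Let $P\subseteq\R^k$ be a dps polytope. For all large $d$, $P$ is a face of a dps $d$-polytope of size $2^d$ in which every lattice point outside $P$ is a vertex.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:tame} there is an $m\ge k$ such that, for each $q\in\{0,1\}^k$ whose class $P$ misses, some perfect set $A_q\subseteq\Z^m$ tolerates $(P+q)/2$. We apply Lemma~\ref{lemma:spread} to $P$ with $n=m+d_0+1$, and take each $B_I$ to be a fibration with perfect Sidon fibers:
\begin{itemize}
\item If $I=\{q\}$ with $q\in\{0,1\}^k$, it is a fibration over $A_q$.
\item In the other cases with $|I|\le2$, some coordinate is identically $1/2$ on the polytope to be tolerated. We take a fibration over $\{0,1\}$ along that coordinate.
\item If $|I|\ge3$, we take any such fibration over $\{0,1\}$.
\end{itemize}
The fibers have dimension at least $d_0$, so they exist by Theorem~\ref{thm:main}. A fibration with perfect fibers tolerates a polytope whenever its base tolerates the projection of that polytope. So the hypotheses of the lemma hold, however the fibers are twisted.

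The lattice points of $P$, together with the points $(q,2e_q)$, form a Sidon set $Z_0$, since each $(q,2e_q)$ is the only one of them with non-zero $e_q$-coordinate. By Lemma~\ref{lemma:twist}, generic twists of the fibers make the whole polytope dps. To raise the dimension by one, take a fibration over $\{0,1\}$ whose second fiber is a generically twisted perfect Sidon set.
\end{proof}

Raising the dimension cannot be avoided.

\begin{theorem}
\label{thm:noext}
For every $d\ge3$ there is a dps $d$-polytope of size $2^d-1$ contained in no larger dps $d$-polytope.
\end{theorem}

\begin{proof}
Blanco and Santos~\cite{BS} found dps $3$-polytopes of size $7$ that are contained in no dps $3$-polytope of size $8$. For $d\ge4$, let $P$ be the convex hull of a fibration over $\{0,1\}^{d-3}$, with one of these as the fiber $F_0$ and convex Sidon sets of size $8$ as the other fibers $F_b$. By Lemma~\ref{lemma:twist} we may assume that $P$ is dps and that no non-zero integer functional on $\R^3$ has width at most $W$ on two fibers, for a large $W$.

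Suppose that $P'\supsetneq P$ is a dps $d$-polytope. A new lattice point of $P'$ cannot project to a vertex of the cube, since no fiber can be extended. Apply Lemma~\ref{lemma:halving} to its projection. The last term outside the cube is a point $z$ in the projection of $P'$, with $z+b=2b'$ for distinct vertices $b,b'$ of the cube. So the fiber of $P'$ over $b'$ contains $F_{b'}$ and a translate of $\frac12F_b$, and its width exceeds $W/2$.

The flatness theorem (see~\cite{KL}) says that every convex body in $\R^3$ of width larger than an absolute constant contains a lattice point. For $W$ large, our fiber thus meets all $64$ cosets of $4\Z^3$. But it can have at most eight lattice points.
\end{proof}

\subsection{Coordinates and volume}

Call a subset of $\Z^n$ \emph{scattered} if every two of its points differ in at least $n/12$ coordinates.

\begin{lemma}
\label{lemma:random}
There is a constant $c$ with the following property. Let $n\ge2$, $1\le m\le n$ and $M\ge1$. Let $A\subseteq[-M,M]^n$ be a scattered convex Sidon set of size $2^n$. Then some fibration over $\{0,1\}^m$ whose fibers are twists of $A$ is scattered, Sidon and contained in $[-cM,cM]^{n+m}$.
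\end{lemma}

\begin{proof}
Fix an integer $s$ with $\varepsilon:=(47/48)^s+1/s<2^{-480}$. Divide the $n$ coordinates into two blocks $(x,y)$, each of size at least $n/3$.

A \emph{random form} on a block is a sum of $s$ independent terms, each a uniformly random coordinate of the block times a uniformly random element of $\{1,\dots,s\}$. At any fixed vector, it takes a given non-zero value with probability at most $1/s$. At a vector with at least $n/48$ non-zero coordinates, it takes any given value with probability at most $\varepsilon$.

We twist the fibers independently, by maps
\[
U(x,y):=\big(x+R'(y+Rx)+t,\ y+Rx\big).
\]
The rows of $R$ and $R'$ are independent random forms, and the coordinates of $t$ are independent and uniform in $\{1,\dots,s\}$. The bound on the coordinates holds with $c=4s^4$.

Let $(x,y)=a-a'$ for distinct $a,a'\in A$. One of the two blocks has at least $n/24$ non-zero coordinates. In both cases, at least $n/24$ coordinates of $y+Rx$ vanish with probability at most $\varepsilon$ each, independently. So $y+Rx$ has at least $n/48$ non-zero coordinates, except with probability at most $2^n\varepsilon^{n/48}$. Now choose $R'$. The first block of $U(a)-U(a')$ agrees with a prescribed vector in at least half of its coordinates with total probability at most
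\[
2^n\varepsilon^{n/48}+2^n\varepsilon^{n/6}<2^{1-9n}.
\]
Because of $t$, the same bound holds for the first block of $U(a)$.

A possible relation that is not inside a fiber meets some fiber in exactly one point, or in two distinct points with opposite signs. Conditioning on the other fibers, it holds with probability less than $2^{1-9n}$. The same bound applies to the event that two given points differ in fewer than $n/6$ coordinates. There are at most $2^{8n}+2^{4n}\le2^{8n+1}$ events of these two kinds, so with positive probability none occurs. Since $n/6\ge(n+m)/12$, this finishes the proof.
\end{proof}

\begin{theorem}
\label{thm:poly}
There is a constant $C$ such that $[0,d^C]^d$ contains a dps polytope of size $2^d$ for all $d\ge2$, and one with $2^d$ vertices for all $d\ge d_0$. In both classes, the minimum normalized volume lies between $d!$ and $d!\,d^{Cd}$.
\end{theorem}

\begin{proof}
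For the first class, start with $\{(0,0),(1,0),(0,1),(-1,-1)\}$. For the second, start with a perfect Sidon set in $\Z^{d_0}$, which a generic twist makes scattered. We reach dimension $d$ with at most $\log_2d$ applications of Lemma~\ref{lemma:random}, so the coordinates are $O(d^{\log_2c})$. Then translate.

For the lower bound, let $P\ni0$ be dps of size $2^d$. The points $\sum_{j=1}^t2^{-j}a_j$, with $a_j\in P\cap\Z^d$, lie in $P$ and represent every class of $2^{-t}\Z^d/\Z^d$. By compactness $P+\Z^d=\R^d$, so $P$ has Euclidean volume at least one.
\end{proof}

\subsection{Two questions}

\begin{question}
What is the least $d\ge2$ for which there is a dps $d$-polytope with $2^d$ vertices?
\end{question}

Our polytopes have no relation with two terms on each side. But in Theorem~\ref{thm:lift}, two consecutive outer points of opposite heights give $g_i+g_{i+1}+u_{i-1}=u_i+2u_{i+1}$ among the lifted points. The faces over the cells are not simplices either. Arun and Dillon~\cite{ArunDillon} show that a simplicial lattice $d$-polytope without interior lattice points has at most $2^d$ vertices, and leave open whether this is sharp for $d>2$.

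\begin{question}
In large dimension, can an empty $d$-polytope with $2^d$ vertices have all sums of three vertices distinct? Can it be simplicial?
\end{question}

\end{document}
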